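\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\square$\bigskip}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof of posterior contraction for the backward heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Knapik, van der Vaart and van Zanten on posterior contraction around the initial condition of the heat equation. Polynomial priors, with any admissible scaling, and exponential priors are treated together. The proof rests on one pointwise inequality for the posterior shrinkage factors, which bounds the posterior risk by the tail of the true parameter, the tail of the prior variances and a negligible remainder. With a few elementary additions, the same inequality gives the accompanying theorems on the coverage of credible sets and on linear functionals.
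\end{abstract}

\section{Introduction}

Suppose that the ends of a rod are kept at temperature zero, and that its initial temperature $\mu\in L^2[0,1]$ is to be inferred from a noisy measurement at time $T>0$. The temperature satisfies
\[
\partial_t u=\partial_x^2u,\qquad u(\cdot,0)=\mu,\qquad u(0,t)=u(1,t)=0.
\]
By time $T$ the coefficient $\mu_i$ of $\mu$ along $\sqrt2\sin(i\pi x)$ has been multiplied by $\kappa_i=e^{-\pi^2Ti^2}$. A measurement of $u(\cdot,T)$ in white noise therefore amounts to the sequence
\begin{equation}\label{Model}
Y_i=\kappa_i\mu_i+n^{-1/2}Z_i,\qquad i=1,2,\ldots,
\end{equation}
where the $Z_i$ are independent and standard normal. We place the prior $\bigotimes_i\mathcal N(0,\lambda_i)$ on $(\mu_i)$ and study the posterior as $n\to\infty$, when the data are generated by a parameter $\mu_0$.

This problem was analysed by \citet{Heat}, following their work on polynomially decaying $\kappa_i$ \citep{Mild}. Their main theorem, Theorem~\ref{Rate} below, gives the rate of contraction of the posterior. They estimate the series for the bias, the variance and the posterior spread separately, splitting each at the solution of $n\lambda_i\kappa_i^2=1$. This point is located with the Lambert function, and the sums on its two sides are handled by two multi-parameter lemmas and asymptotics of Gaussian-type integrals. \citet{ASZ} extended the method to singular values $e^{-si^b}$, and \citet{GVY} to discrete observations.

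Several other routes to such rates are known. \citet{LLM} pointed out that the variance never exceeds the spread, which disposes of one of the three series. Building on this, \citet{AM} and \citet{Mathe} bound the bias through link conditions, source sets and the qualification of Tikhonov regularization. One then has to invert a link function and evaluate the spread in each example. \citet{Ray} uses tests and prior mass estimates, and \citet{KS} transfer rates from the direct problem through a modulus of continuity. These theories apply well beyond the present model.

Our purpose is to show that the theorem itself needs none of this machinery. Because the rates are logarithmic, splitting the series at a fixed fraction of the critical frequency changes them only by a constant factor. Below such a point the weight that the posterior mean gives to the prior is uniformly smaller than every power of the rate. Above it this weight can be bounded by one. Thus there is no equation to solve and no series to evaluate, other than the tails of $(\mu_{0,i}^2)$ and $(\lambda_i)$. Bias, variance and spread are bounded in a single step, for both types of prior.

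The reduction to a second moment by Markov's inequality is the one in \citet{Heat}, and the comparison of variance and spread is that of \citet{LLM}. Truncating early at no cost in the rate is a classical way of tuning estimators in supersmooth deconvolution \citep{Fan}; see also \citet{BH} for spectral cut-off in the heat equation. Here this idea is applied to the shrinkage factors of the untruncated posterior.

Sec.~2 states the contraction theorem and its companion on credible balls, and Sec.~3 states the analogues for linear functionals. All four theorems are due to \citet{Heat} and are numbered as in that paper. The proofs are in Sec.~4. The whole proof of the main theorem is Sec.~\ref{MainProof}. The three lemmas in Sec.~5 are needed only for the statements on coverage.

\subsection{Notation}

We write $\|\cdot\|$ for the norm of $\ell^2$, and $S^\beta$ for the space of sequences with $\|\mu\|_\beta^2=\sum_i i^{2\beta}\mu_i^2<\infty$. For nonnegative sequences, $a_n\lesssim a_n'$ means $a_n=O(a_n')$ and $a_n\ll a_n'$ means $a_n=o(a_n')$, while $a_n\asymp a_n'$ means $a_n\lesssim a_n'\lesssim a_n$. Implied constants do not depend on $\mu_0$, except in assertions about a fixed $\mu_0$. All estimates are for sufficiently large $n$.

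\section{Recovering the whole parameter}

Fix $\alpha>0$, write $\lambda_i=\tau_n^2\rho_i$, and put $N=n\tau_n^2$. The two priors of interest are
\begin{align*}
\text{the \emph{polynomial prior}:}&\quad \rho_i=i^{-1-2\alpha},\ \text{ with any $\tau_n>0$ such that $N\to\infty$;}\\
\text{the \emph{exponential prior}:}&\quad \rho_i=e^{-\alpha i^2},\ \text{ with $\tau_n\equiv1$.}
\end{align*}
Normal conjugacy, applied in each coordinate, gives the posterior
\begin{equation}\label{Post}
\Pi_n(\,\cdot\mid Y)=\bigotimes_{i=1}^\infty\mathcal N(\hat\mu_i,\,b_i\lambda_i),\qquad
\hat\mu_i=(1-b_i)\frac{Y_i}{\kappa_i},\qquad
b_i=\frac1{1+n\lambda_i\kappa_i^2}.
\end{equation}
A sequence $\eps_n$ is a \emph{contraction rate} at $\mu_0$ if $\E_{\mu_0}\Pi_n(\|\mu-\mu_0\|\ge M_n\eps_n\mid Y)\to0$ whenever $M_n\to\infty$.

\begin{theorem}\label{Rate}
Let $\beta>0$. The following are contraction rates, uniformly for $\mu_0$ in any ball of $S^\beta$.

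For the polynomial prior,
\[
\eps_n=(\log n\tau_n^2)^{-\beta/2}+\tau_n(\log n\tau_n^2)^{-\alpha/2}.
\]
In particular, one may take
\begin{itemize}
\item[(i)] $\eps_n=(\log n)^{-\min(\alpha,\beta)/2}$ when $\tau_n\equiv1$;
\item[(ii)] $\eps_n=(\log n)^{-\beta/2}$ when $n^{-1/2+\delta}\lesssim\tau_n\lesssim(\log n)^{(\alpha-\beta)/2}$ for some $\delta>0$.
\end{itemize}

For the exponential prior, $\eps_n=(\log n)^{-\beta/2}$.
\end{theorem}

Thus the exponential prior attains the minimax rate $(\log n)^{-\beta/2}$ for all $\beta$ simultaneously. The proof shows that its precise form is immaterial. It applies to any unscaled prior whose variances decay faster than every power of $i$ and satisfy $\lambda_i\ge e^{-Ci^2}$ for some $C>0$, for instance $\lambda_i=e^{-i}$.

Next fix $\gamma\in(0,1)$. The credible radius $r_n$, which is not random, and the exact confidence radius $\tilde r_n$ are defined by
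\[
\Pi_n(\|\mu-\hat\mu\|<r_n\mid Y)=1-\gamma=\p_{\mu_0}(\|\hat\mu-\mu_0\|<\tilde r_n).
\]
The \emph{coverage} of the credible ball is $\p_{\mu_0}(\|\hat\mu-\mu_0\|<r_n)$.

\begin{theorem}\label{Cover}
Let $\beta>0$ and $\tilde\tau_n=(\log n)^{(\alpha-\beta)/2}$. For the polynomial prior:
\begin{itemize}
\item[(i)] If $\tau_n\gg\tilde\tau_n$, the coverage tends to $1$ uniformly on the unit ball of $S^\beta$, and $r_n/\tilde r_n\to\infty$.
\item[(ii)] If $\tau_n\asymp\tilde\tau_n$, the coverage tends to $1$ uniformly on a sufficiently small centered ball of $S^\beta$, and also at each fixed $\mu_0\in S^\beta$.
\item[(iii)] If $\tau_n\lesssim\tilde\tau_n$, the coverage tends to $0$ along some bounded sequence $\mu_0^n$ in $S^\beta$. This sequence can be taken constant if $\tau_n\equiv1$ and $\alpha>\beta$.
\end{itemize}
For the exponential prior:
\begin{itemize}
\item[(iv)] The coverage tends to $0$ at each $\mu_0\in S^\beta$ with $|\mu_{0,i}|\gtrsim e^{-ci^2/2}$ for some $c<\alpha$.
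\end{itemize}
\end{theorem}

Without scaling, the conditions in (i), (ii) and (iii) read $\alpha<\beta$, $\alpha=\beta$ and $\alpha\ge\beta$.

\section{Recovering linear functionals}

In this section $L\mu=\sum_il_i\mu_i$, where
\begin{equation}\label{Defined}
\sum_il_i^2\rho_i<\infty,\qquad \sum_il_i^2i^{-2\beta}<\infty.
\end{equation}
The first condition makes the series for $L\mu$ converge almost surely under the prior. The second, which \citet{Heat} do not state, is necessary and sufficient for it to converge at every point of $S^\beta$. It follows from the hypotheses of the next theorem, except when $q=-\beta$ and only the pointwise bound on $l_i$ is assumed.

By \eqref{Post}, the posterior law of $L\mu$ is normal with mean $L\hat\mu$ and variance $\sum_ib_il_i^2\lambda_i$. Contraction rates, the credible radius and the coverage are defined as in Sec.~2, with $|L(\cdot)|$ in place of $\|\cdot\|$.

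\begin{theorem}\label{RateL}
Let $\beta>0$ and $q\ge-\beta$. Assume \eqref{Defined}, and that $(l_i)\in S^q$ or $|l_i|\lesssim i^{-q-1/2}$. The following are contraction rates for $L\mu$, uniformly for $\mu_0$ in any ball of $S^\beta$.

For the polynomial prior,
\[
\eps_n=(\log n\tau_n^2)^{-(\beta+q)/2}+\tau_n(\log n\tau_n^2)^{-(\alpha+1/2+q)/2}.
\]
In particular, one may take
\begin{itemize}
\item[(i)] $\eps_n=(\log n)^{-(\min(\alpha+1/2,\,\beta)+q)/2}$ when $\tau_n\equiv1$;
\item[(ii)] $\eps_n=(\log n)^{-(\beta+q)/2}$ when $n^{-1/2+\delta}\lesssim\tau_n\lesssim(\log n)^{(\alpha+1/2-\beta)/2}$ for some $\delta>0$.
\end{itemize}

For the exponential prior, $\eps_n=(\log n)^{-(\beta+q)/2}$.
\end{theorem}

The role of $\alpha$ is now played by $\alpha+1/2$. The same shift occurs in the coverage of the credible interval.

\begin{theorem}\label{CoverL}
Let $\beta>0$ and $\tilde\tau_n=(\log n)^{(\alpha+1/2-\beta)/2}$. Assume \eqref{Defined} and $|l_i|\asymp i^{-q-1/2}$. For the polynomial prior:
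\begin{itemize}
\item[(i)] If $\tau_n\gg\tilde\tau_n$, the coverage tends to $1$ uniformly on the unit ball of $S^\beta$.
\item[(ii)] If $\tau_n\asymp\tilde\tau_n$, the coverage tends to $1$ uniformly on a sufficiently small centered ball of $S^\beta$, and also at each fixed $\mu_0\in S^\beta$.
\item[(iii)] If $\tau_n\lesssim\tilde\tau_n$, the coverage tends to $0$ along some bounded sequence $\mu_0^n$ in $S^\beta$. This sequence can be taken constant if $\tau_n\lesssim\tilde\tau_n(\log n)^{-\delta}$ for some $\delta>0$.
\end{itemize}
For the exponential prior:
\begin{itemize}
\item[(iv)] The coverage tends to $0$ at each $\mu_0\in S^\beta$ with $l_i\mu_{0,i}\gtrsim e^{-ci^2/2}i^{-q-1/2}$ for some $c<\alpha$.
\end{itemize}
\end{theorem}

Without scaling, the three cases are $\alpha<\beta-1/2$, $\alpha=\beta-1/2$ and $\alpha\ge\beta-1/2$, and the constant sequence in (iii) is available when $\alpha>\beta-1/2$.

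\section{Proofs}

\subsection{Proof of Theorem~\ref{Rate}}\label{MainProof}

By \eqref{Model} and \eqref{Post},
\begin{equation}\label{Error}
\hat\mu_i-\mu_{0,i}=-b_i\mu_{0,i}+\sqrt{b_i(1-b_i)\lambda_i}\;Z_i .
\end{equation}
Since $0\le b_i\le1$, the posterior risk $R_n=\E_{\mu_0}\int\|\mu-\mu_0\|^2\,d\Pi_n(\mu\mid Y)$ satisfies
\[
R_n=\sum_i\bigl(b_i^2\mu_{0,i}^2+b_i(1-b_i)\lambda_i+b_i\lambda_i\bigr)\le\sum_ib_i\bigl(\mu_{0,i}^2+2\tau_n^2\rho_i\bigr).
\]
Put $p=1+2\alpha+2\pi^2T$ and $k=\sqrt{(\log N)/(2p)}$, so that $k\to\infty$. Both priors have $\rho_i\ge e^{-(1+2\alpha)i^2}$. For $i\le k$ this gives $n\lambda_i\kappa_i^2\ge Ne^{-pk^2}=e^{pk^2}$. Hence, for all $i$,
\begin{equation}\label{Key}
b_i\le e^{-pk^2}+1_{\{i>k\}},
\end{equation}
and therefore
\[
R_n\le\bigl(e^{-pk^2}+k^{-2\beta}\bigr)\|\mu_0\|_\beta^2+2\tau_n^2\Bigl(e^{-pk^2}\sum_i\rho_i+\sum_{i>k}\rho_i\Bigr).
\]
The factor $e^{-pk^2}$ tends to zero faster than every power of $1/k$. The tail $\sum_{i>k}\rho_i$ is $O(k^{-2\alpha})$ for the polynomial prior, and is at most $k^{-2\beta}\sum_ii^{2\beta}\rho_i=O(k^{-2\beta})$ for the exponential prior. As $k^2\asymp\log N$, in both cases
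\[
R_n\lesssim(1+\|\mu_0\|_\beta^2)\,\eps_n^2 .
\]
By Markov's inequality $\E_{\mu_0}\Pi_n(\|\mu-\mu_0\|\ge M_n\eps_n\mid Y)\lesssim(1+\|\mu_0\|_\beta^2)/M_n^2$, which tends to zero uniformly on balls. In cases (i) and (ii) we have $\log N\asymp\log n$, and the stated rates follow. \hfill$\square$

\subsection{Proof of Theorem~\ref{Cover}}

We keep $p$ and $k$ as above. Define the bias, the variance and the spread by
\[
B_n^2=\sum_ib_i^2\mu_{0,i}^2,\qquad t_n^2=\sum_ib_i(1-b_i)\lambda_i,\qquad s_n^2=\sum_ib_i\lambda_i .
\]
Then $t_n\le s_n$, and $r_n\asymp s_n$ by Lemma~\ref{Radius}. By \eqref{Error} and the triangle inequality, $D_n=\|\hat\mu-\mu_0\|$ satisfies $\E_{\mu_0}(D_n-B_n)^2\le t_n^2$. Markov's inequality now gives $\tilde r_n\le B_n+2t_n/\sqrt\gamma$, and
\begin{equation}\label{Cheb}
\begin{aligned}
\p_{\mu_0}(D_n\ge r_n)&\le4t_n^2/r_n^2&&\text{if }B_n\le r_n/2,\\
\p_{\mu_0}(D_n<r_n)&\le4t_n^2/B_n^2&&\text{if }B_n\ge2r_n.
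\end{aligned}
\end{equation}

Consider the polynomial prior, and let $A$ be the constant of Lemma~\ref{Shrink}. That lemma and \eqref{Key} give
\begin{equation}\label{Spread}
\begin{gathered}
\frac12\sum_{i\ge Ak}\lambda_i\le s_n^2\le e^{-pk^2}\sum_i\lambda_i+\sum_{i>k}\lambda_i,\\
t_n^2\lesssim e^{-pk^2}\sum_i\lambda_i+\sup_{i>k}\lambda_i .
\end{gathered}
\end{equation}
Thus $r_n\asymp\tau_nk^{-\alpha}$ and $t_n^2\lesssim r_n^2/k$. By \eqref{Cheb}, the coverage tends to $1$ uniformly where $B_n\le r_n/2$, and to $0$ uniformly where $B_n\ge2r_n$. By Lemma~\ref{Scale}, cases (i), (ii) and (iii) have $r_n\gg k^{-\beta}$, $r_n\asymp k^{-\beta}$ and $r_n\lesssim k^{-\beta}$, respectively.

Cases (i) and (ii). By \eqref{Key},
\[
k^{2\beta}B_n^2\le k^{2\beta}e^{-pk^2}\|\mu_0\|^2+\sum_{i>k}i^{2\beta}\mu_{0,i}^2 .
\]
Hence $B_n\lesssim k^{-\beta}\|\mu_0\|_\beta$, and $B_n\ll k^{-\beta}$ for fixed $\mu_0\in S^\beta$. In each of the situations listed, $B_n\le r_n/2$ for large $n$. In case (i) we also get $\tilde r_n\lesssim B_n+t_n\ll r_n$.

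Case (iii). Let $\mu_0^n$ have the single nonzero coordinate $Mm^{-\beta}$, in position $m=\lceil Ak\rceil$. Then $\|\mu_0^n\|_\beta=M$, and $B_n\ge Mm^{-\beta}/2\ge2r_n$ for a large constant $M$. If $\tau_n\equiv1$ and $\alpha>\beta$, take instead $\mu_{0,i}=i^{-1/2-\beta'}$ with $\beta<\beta'<\alpha$. This belongs to $S^\beta$, and summing over $i\ge Ak$ gives $B_n\gtrsim k^{-\beta'}\gg r_n$.

Case (iv). Let $j$ be the first index with $n\lambda_j\kappa_j^2\le1$. Then $j\to\infty$, and
\begin{equation}\label{First}
b_j\ge\tfrac12,\qquad b_i\lambda_i\le\frac1{n\kappa_i^2}\le\frac1{n\kappa_{j-1}^2}<\lambda_{j-1}\quad\text{for }i<j.
\end{equation}
It follows that $s_n^2\le j\lambda_{j-1}+\sum_{i\ge j}\lambda_i\lesssim je^{-\alpha(j-1)^2}$, whereas $B_n^2\ge\mu_{0,j}^2/4\gtrsim e^{-cj^2}$. Since $c<\alpha$, we have $B_n\gg s_n$, and the second line of \eqref{Cheb} finishes the proof. \hfill$\square$

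\subsection{Proof of Theorem~\ref{RateL}}

From here on the bias, the variance and the spread are
\[
B_n=\Bigl|\sum_ib_il_i\mu_{0,i}\Bigr|,\qquad t_n^2=\sum_ib_i(1-b_i)l_i^2\lambda_i,\qquad s_n^2=\sum_ib_il_i^2\lambda_i .
\]
The posterior risk of $L\mu$ equals $B_n^2+t_n^2+s_n^2\le B_n^2+2s_n^2$.

Suppose that $\sum_il_i^2i^{-2a}<\infty$. The tail of this series beyond $k$ is $O(k^{-2(a+q)})$. This is trivial if $a+q\le0$, and follows from either hypothesis on $(l_i)$ if $a+q>0$. So \eqref{Key} gives
\begin{equation}\label{TailL}
\sum_ib_il_i^2i^{-2a}\lesssim k^{-2(a+q)} .
\end{equation}
Taking $a=\beta$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{BiasL}
B_n^2\lesssim k^{-2(\beta+q)}\sum_ib_ii^{2\beta}\mu_{0,i}^2\le k^{-2(\beta+q)}\|\mu_0\|_\beta^2 .
\end{equation}
For the polynomial prior, \eqref{TailL} with $a=\alpha+1/2$ gives $s_n\lesssim\tau_nk^{-(\alpha+1/2+q)}$. The exponential prior has $\lambda_i\lesssim i^{-2\beta}$, so $a=\beta$ gives $s_n\lesssim k^{-(\beta+q)}$. We conclude by Markov's inequality, noting again that $\log N\asymp\log n$ in cases (i) and (ii). \hfill$\square$

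\subsection{Proof of Theorem~\ref{CoverL}}

The half-length $r_n$ of the credible interval is a fixed positive multiple of $s_n$, and \eqref{Cheb} holds with $D_n=|L\hat\mu-L\mu_0|$.

For the polynomial prior, $l_i^2\lambda_i\asymp\tau_n^2i^{-1-2a}$ with $a=\alpha+1/2+q$, and $a>0$ by \eqref{Defined}. The bounds \eqref{Spread} hold with $l_i^2\lambda_i$ in place of $\lambda_i$, so $r_n\asymp\tau_nk^{-a}$ and $t_n\ll r_n$. By Lemma~\ref{Scale}, the three cases have $r_n\gg k^{-\beta-q}$, $r_n\asymp k^{-\beta-q}$ and $r_n\lesssim k^{-\beta-q}$. As before, it remains to compare $B_n$ with $r_n$.

Cases (i) and (ii). The uniform assertions follow from \eqref{BiasL}. For fixed $\mu_0\in S^\beta$ the series in \eqref{BiasL} tends to zero by \eqref{Key}, so that $B_n\ll r_n$.

Case (iii). Let $\mu_{0,i}^n=Mk^{-\beta-1/2}\sign(l_i)$ for $Ak\le i\le2Ak$, and let the other coordinates vanish. This sequence is bounded in $S^\beta$. By Lemma~\ref{Shrink} it has $B_n\gtrsim Mk^{-\beta-q}$, with a constant independent of $M$, so $B_n\ge2r_n$ for large $M$. If $\tau_n\lesssim\tilde\tau_n(\log n)^{-\delta}$, then $r_n\lesssim k^{-\beta-q-2\delta}$ by Lemma~\ref{Scale}. In that case the fixed element $\mu_{0,i}=i^{-1/2-\beta-\delta}\sign(l_i)$ of $S^\beta$ has $B_n\gtrsim k^{-\beta-q-\delta}\gg r_n$.

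Case (iv). Take $j$ as in \eqref{First}. Since $|l_i|$ grows at most polynomially, there is a constant $C$ with
\[
s_n^2\le\lambda_{j-1}\sum_{i<j}l_i^2+\sum_{i\ge j}l_i^2\lambda_i\lesssim j^Ce^{-\alpha(j-1)^2}.
\]
The terms $b_il_i\mu_{0,i}$ are positive outside a fixed finite set of indices. That set contributes $O(1/n)$ to their sum, and $1/n<e^{-\alpha(j-1)^2}$ by \eqref{First}. Keeping only the $j$th of the positive terms, we obtain $B_n\gtrsim e^{-cj^2/2}j^{-q-1/2}\gg s_n$. The second line of \eqref{Cheb} applies. \hfill$\square$

\section{Appendix}

\begin{lemma}\label{Shrink}
Let $A=\sqrt{p/(\pi^2T)}$ and $\theta=e^{-2\pi^2T}$. For both priors, $b_i\ge1/2$ when $i\ge Ak$, and
\[
\sum_ib_i(1-b_i)\le\frac1{1-\theta}.
\]
\end{lemma}

\begin{proof}
Put $x_i=N\rho_i\kappa_i^2$, so that $b_i=1/(1+x_i)$. If $i\ge Ak$, then $x_i\le Ne^{-2pk^2}=1$. Moreover, $x_{i+1}\le\theta x_i$ for all $i$, whence
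\[
b_{i+1}-b_i=(x_i-x_{i+1})b_ib_{i+1}\ge(1-\theta)x_ib_i^2=(1-\theta)b_i(1-b_i).
\]
The left sides telescope, and their sum is at most $1$.
\end{proof}

\begin{lemma}\label{Radius}
Let $U=\sum_iv_iZ_i^2$, where $v_i\ge0$ and $s^2=\sum_iv_i\in(0,\infty)$. If $r>0$ satisfies $\p(U<r^2)=1-\gamma$, then $(1-\gamma)s/\sqrt e\le r\le s/\sqrt\gamma$.
\end{lemma}

\begin{proof}
Markov's inequality for $U$ gives $\gamma\le s^2/r^2$. Applied to $e^{-U/(2r^2)}$, it gives
\[
1-\gamma\le\sqrt e\;\E e^{-U/(2r^2)}=\sqrt e\,\prod_i(1+v_i/r^2)^{-1/2}\le\sqrt e\;r/s,
\]
because $\prod_i(1+v_i/r^2)\ge s^2/r^2$.
\end{proof}

\begin{lemma}\label{Scale}
Let $a\in\mathbb R$ and $N\to\infty$. If one of the relations $\gg$, $\asymp$, $\lesssim$ holds between $\tau_n$ and $(\log n)^{a/2}$, then it also holds between $\tau_n$ and $k^a$.
\end{lemma}

\begin{proof}
We compare the ratios $\tau_n/(\log n)^{a/2}$ and $\tau_n/k^a$ along three sets of values of $n$. Where $n^{-1/4}\le\tau_n\le n$, we have $k^2\asymp\log n$, and the ratios are of the same order. Where $\tau_n>n$, we have $k^2\asymp\log\tau_n$, and both tend to infinity. Where $\tau_n<n^{-1/4}$, we have $1\lesssim k^2\lesssim\log n$, and both tend to zero.
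\end{proof}

\end{document}
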